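\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Pansu pullback below the natural Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponents in the approximation theorem of Kleiner, M\"uller and Xie for Sobolev mappings between Carnot groups. With a trimmed center of mass the theorem holds for every $p\ge1$, and we find the exact range of $L^s$ convergence for all groups and all left-invariant forms. For closed forms we prove convergence in Hardy spaces, down to a smaller optimal exponent. For $W^{1,\nu-1}$-mappings of a nonabelian Carnot group of homogeneous dimension $\nu$, we show that mollified pullbacks of compactly supported top degree forms converge weakly to the Pansu pullback whenever the Pansu Jacobian is in $L^{\nu/(\nu-1)}$. This is false in $\R^n$.
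\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approximation theorem of Kleiner, M\"uller and Xie \cite[Theorem 1.3]{KMX2} recovers the Pansu pullback of a differential form from ordinary pullbacks by mollified maps. It is the analytic input for their rigidity theorems. The theorem imposes two lower bounds on the Sobolev exponent, one coming from the weight of the form and one from the step of the target, and the optimal exponent is left open in \cite[Remark 4.10]{KMX2}. In this paper we answer that question, and then study what remains true for smaller exponents.

We first fix the setting; further notation is in Section~\ref{sec_prelim}. Let $G$ be a Carnot group of dimension $N\ge2$ and homogeneous dimension $\nu$, let $U\subset G$ be open and nonempty, and let $G'$ be a Carnot group of step $m$. A mapping $f\in W^{1,p}_{\loc}(U,G')$, $1\le p<\infty$, has an approximate Pansu differential $D_Pf$ almost everywhere, and the Pansu pullback is $f_P^*\om(x)=(D_Pf(x))^*\om(f(x))$. Throughout:
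\begin{itemize}
\item $\om$ is a bounded continuous $k$-form on $G'$, $1\le k\le N$, homogeneous of weight $-a$.
\item $\eta\ne0$ is a left-invariant $(N-k)$-form on $G$, homogeneous of weight $b-\nu$.
\end{itemize}
Given a mollification $f_\rho$ of $f$, we identify $N$-forms with functions and write
$$
T_\rho=f_\rho^*\om\we\eta,\qquad T_P=f_P^*\om\we\eta .
$$
The theorem of \cite{KMX2} says that $T_\rho\to T_P$ in $L^{p/a}_{\loc}(U)$ as $\rho\to0$, provided
$$
b\le a,\qquad p\ge a,\qquad \tfrac1p\le\tfrac1m+\tfrac1\nu .
$$
Under the same hypotheses, \cite[Corollary 4.16]{KMX2} gives stronger convergence when $b<a$.

The mollification in \cite{KMX2} uses the Buser--Karcher center of mass \cite{BK} and needs $f\in L^m_{\loc}$. We discard outlying values before taking the center of mass. This gives a mollification for all $f\in L^1_{\loc}$, and $f_\rho$ refers to it from now on.

\begin{theorem}[Approximation theorem]\label{thm_A}
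Let $1\le p<\infty$ and $0<s<\infty$. If
\begin{equation}\label{eq_range}
b\le a\qquad\text{and}\qquad \frac1s\ge\frac ap-\frac{a-b}{\nu},
\end{equation}
then $T_\rho\to T_P$ almost everywhere and in $L^s_{\loc}(U)$ for every $f\in W^{1,p}_{\loc}(U,G')$. If \eqref{eq_range} fails and $\om\neq0$ is left-invariant, then $T_\rho$ is unbounded in $L^s_{\loc}(U)$ for some $f\in W^{1,p}_{\loc}(U,G')$.

Both assertions also hold for the mollification of \cite{KMX2} when $\frac1p\le\frac1m+\frac1\nu$.
\end{theorem}

Thus both hypotheses on $p$ can be deleted from the theorem of \cite{KMX2}. For $b\le a$, the optimal exponent for $L^1_{\loc}$ convergence is
$$
p_0=\frac{a\nu}{\nu+a-b},
$$
whatever the groups and the nonzero left-invariant forms.

For closed forms one can go below $p_0$. Let $j$ be the least integer such that $\theta\we\eta\ne0$ for some left-invariant $1$-form $\theta$ of weight $-j$, and put
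$$
q=\frac{a\nu}{\nu+a-b+j}<p_0 .
$$
The local Hardy spaces $\cH^s_{\loc}$ are recalled in Section~\ref{sec_closed}.

\begin{theorem}\label{thm_B}
Suppose that $k\ge2$, $b\le a$, $\om$ is weakly closed and $\eta$ is closed. Then $q>1$, and the following hold for $f\in W^{1,p}_{\loc}(U,G')$.
\begin{enumerate}
\item If $p\ge q$, then $T_\rho$ converges to a distribution $T$. If $T$ is a measure, its absolutely continuous part is $T_P$.
\item If $p>q$ and $s$ satisfies \eqref{eq_range}, then $T_\rho\to T$ in $\cH^s_{\loc}(U)$.
\item Let $\om\ne0$ be left-invariant. For each $p<q$ there is an $f$ for which $T_\rho$ diverges in distributions. For $p=q$ there is an $f$ for which $T_\rho$ is unbounded in $\cH^{\nu/(\nu+j)}_{\loc}(U)$.
\end{enumerate}
If instead $b\le a$, $\om\ne0$ is left-invariant, and one of $\om,\eta$ is not closed, then for each $1\le p<p_0$ there is an $f$ for which $T_\rho$ diverges in distributions.
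\end{theorem}

For example, if $p=a=b$, then the convergence in \cite{KMX2} improves from $L^1_{\loc}$ to $\cH^1_{\loc}$ for closed forms of degree $k\ge2$.

Our last result gives conditions under which the limit is still the Pansu pullback although $p<a$. Take $G'=G$ and $k=N$, so that $a=b=p_0=\nu$. Let $J_f=\det D_Pf$, and let $\adj_hf$ be the restriction of the adjugate of $D_Pf:\fg\to\fg$ to the first layer $V_1$.

\begin{theorem}\label{thm_C}
Let $f\in W^{1,p}_{\loc}(U,G)$ with $p\ge\nu-1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\adj_hf\in L^{\nu/(\nu-1)}_{\loc}$.
\item[(b)] $G$ is nonabelian, and $J_f\in L^s_{\loc}$ for some $s\ge1$ with
$$
1-\frac1s\ge(\nu-2)\Big(\frac1p-\frac1\nu\Big).
$$
The value $s=\frac{\nu}{\nu-1}$ is always admissible.
\item[(c)] $G$ is nonabelian, $J_f\in L^1_{\loc}$, and either $V_1$ contains a nonzero central vector, or all graded automorphisms of $\fg$ act on $V_1$ by similarities.
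\end{enumerate}
Then $J_f\in L^1_{\loc}$, and $f_\rho^*\om\to f_P^*\om$ in distributions for every continuous compactly supported $N$-form $\om$. Moreover
\begin{equation}\label{eq_commute}
d f_P^*\zeta=f_P^*d\zeta
\end{equation}
in distributions for every compactly supported $C^1$ form $\zeta$ of degree $N-1$ and weight $1-\nu$.
\end{theorem}

The identity \eqref{eq_commute} does not involve a mollification. It was proved for $p\ge\nu$ in \cite{Vo2} for step $2$, and in \cite{KMX2} in general. Part (b) has no Euclidean counterpart. The map $x\mapsto(1+|x|^n)^{1/n}x/|x|$ of $\R^n$ has Jacobian $1$ and lies in $W^{1,p}_{\loc}$ for all $p<n$, but it opens a cavity and violates \eqref{eq_commute}. By (b), a $W^{1,\nu-1}$-mapping of a nonabelian Carnot group with bounded Jacobian cannot do this.

We also show that the convergence in Theorem~\ref{thm_C} fails in every group when $p<\nu-1$, even if $J_f$ and $\adj_hf$ vanish. In Heisenberg groups the exponent in (a) cannot be lowered, and $J_f\in L^1_{\loc}$ is insufficient for every $p<\nu$.

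\medskip
The approximation theorem first appeared in \cite{KMX1}, for $p>\nu$. Its consequences for the Rumin complex and the associated spectral sequence are developed in \cite{KMX3,KMX4}; see \cite{LT} for spectral complexes and smooth maps, and \cite{VP} for nonlinear elasticity on Carnot groups. The positive part of Theorem~\ref{thm_A} follows the scheme of \cite{KMX2}. What is new in that theorem is the mollification and the converse.

The Euclidean models for Theorem~\ref{thm_B} are Ball's distributional determinant \cite{Ba}, M\"uller's identification of its absolutely continuous part \cite{Mu}, and the Hardy space theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Using the scale as an extra variable, as we do in the proof, is familiar from Brezis--Nguyen \cite{BN}. Theorem~\ref{thm_C}(a) extends a theorem of M\"uller, Qi and Yan \cite{MQY}, and uses the isoperimetric idea of their work and of \v Sver\'ak \cite{Sv}.

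The thresholds $p_0$, $q$ and $\nu-1$ are optimal for convergence of the mollified pullbacks. We do not claim that they are optimal for identities such as \eqref{eq_commute} in a given group, nor that the relation between $p$ and $s$ in (b) is sharp. We leave the following open.

\begin{question}
Suppose $G$ is neither abelian nor a Heisenberg group. Does \eqref{eq_commute} hold whenever $f\in W^{1,\nu-1}_{\loc}$ and $J_f\in L^1_{\loc}$?
\end{question}

\subsection*{Organization of the paper}
Section~\ref{sec_prelim} lists the known facts that we use, and Section~\ref{sec_moll} constructs the mollification. The positive parts of the three theorems are proved in Sections~\ref{sec_pullback}, \ref{sec_closed} and \ref{sec_top}. All counterexamples are in Section~\ref{sec_examples}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Carnot groups and differential forms}
Let $\fg=\oplus V_i$ and $\fg'=\oplus V_i'$ be the Lie algebras. In either group we write $d$ for the Carnot--Carath\'eodory distance, $B(x,r)$ for open balls, $\ell_x$ for left translations and $\de_r$ for dilations. Tangent spaces are identified with the Lie algebra by left translation. Thus a smooth map $F$ has an ordinary differential $DF(x):\fg\to\fg'$.

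Fix a basis $X_1,\dots,X_N$ of $\fg$ with $X_l\in V_{d_l}$, where $X_1,\dots,X_K$ is an orthonormal basis of $V_1$. The dual form $\theta_l$ has weight $-d_l$, weights add under wedge products, and $\vol=\theta_1\we\dots\we\theta_N$. Averages are denoted by $\av$. For a function $\psi$ on $G$ we put
$$
\psi_{x,r}(y)=r^{-\nu}\psi(\de_{1/r}(x^{-1}y)).
$$

There is a unique $k$-vector $v_\eta$ with $\gamma\we\eta=\gamma(v_\eta)\vol$ for all $k$-covectors $\gamma$. It satisfies $\de_rv_\eta=r^bv_\eta$; in particular $b\ge k$. For all $H,\rho>0$,
\begin{equation}\label{eq_scaling}
(F^*\om\we\eta)(x)=H^a\rho^{-b}\,\om_{F(x)}\big((\de_{1/H}\circ DF(x)\circ\de_\rho)\,v_\eta\big).
\end{equation}
Graded homomorphisms commute with dilations, so $T_P=0$ if $a\ne b$.

\subsection{Sobolev mappings}
A measurable map $f$ is in $W^{1,p}_{\loc}(U,G')$ if the functions $d(f,z)$, $z\in G'$, are in $L^p_{\loc}$, and their weak horizontal gradients have a common majorant in $L^p_{\loc}$. The following facts are in \cite[Section 2.3]{KMX2}; the first is due to Vodopyanov \cite{Vo1}.

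If $1\le p<\nu$, then for a.e.\ $x$ there is a graded homomorphism $D_Pf(x):G\to G'$ such that, as $r\to0$,
\begin{equation}\label{eq_diff}
f^{x,r}:=\de_{1/r}\circ\ell_{f(x)}^{-1}\circ f\circ\ell_x\circ\de_r\longrightarrow D_Pf(x)\quad\text{in }L^{p\nu/(\nu-p)}_{\loc}.
\end{equation}
For every $p\ge1$, the norm $g$ of $D_Pf|_{V_1}$ is in $L^p_{\loc}$, and the Poincar\'e inequality gives
\begin{equation}\label{eq_poincare}
H(x,\rho):=\inf_{z\in G'}\av_{B(x,2\rho)}d(f,z)\le C\rho\,g_\rho(x),\qquad g_\rho(x):=\av_{B(x,2\rho)}g .
\end{equation}
Our positive results are local. We therefore shrink $U$, extend $g$ by zero, and assume that $g\in L^p(G)$ has compact support. Then $g_\rho\to g$ in $L^p(G)$.

\subsection{The center of mass}
A compactly supported probability measure $\mu$ on $G'$ has a center of mass $\com\mu$, the unique point $z$ with $\int\log(z^{-1}y)\,d\mu(y)=0$. It commutes with left translations and homomorphisms, and it equals $e$ if $\mu$ is invariant under inversion. By \cite[Section 3.1]{KMX2},
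\begin{equation}\label{eq_com}
\com\mu=\exp Q\Big(\int L_1\,d\mu,\dots,\int L_I\,d\mu\Big),
\end{equation}
where $Q$ is a polynomial map and the $L_i$ are polynomials on $G'$ with $L_i(e)=0$. By translation and scaling, a measure supported in $B(z,R)$ has its center of mass in $B(z,CR)$.

\section{Center of mass and mollification}\label{sec_moll}

Fix smooth probability densities $\alpha,\beta$ on $G$ such that $\alpha$ is invariant under inversion and compactly supported in $B(e,1)$, and $\{\beta>0\}=B(e,2)$. The mollification of \cite{KMX2} is $x\mapsto\com f_*(\alpha_{x,\rho}\vol)$. We modify it in the manner of a trimmed mean.

Let $f\in L^1_{\loc}(U,G')$, and let $\tau=(x,\rho)$ range over the pairs with $\overline{B(x,2\rho)}\subset U$. Define
$$
\Delta_\tau(z)=\int d(z,f(y))\,\beta_\tau(y)\,dy,\qquad h_\tau=\int\Delta_\tau(f(y))\,\alpha_\tau(y)\,dy .
$$
Note that $h_\tau=0$ exactly when $f$ is a.e.\ constant on $B(x,2\rho)$, that is, when $H(x,\rho)=0$.

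For a graded homomorphism $f=\Phi$ and $\tau=(e,1)$, we have $\Delta_\tau\circ\Phi\le\Lambda h_\tau$ on $B(e,1)$, with $\Lambda$ independent of $\Phi$. Indeed, dilations reduce this to the compact set of $\Phi$ with $|\Phi|_{V_1}|=1$, on which $h_\tau$ is positive and continuous. Fix such a $\Lambda\ge6$, and a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,\Lambda]$ and $\chi=0$ on $[2\Lambda,\infty)$. Put
$$
\kappa_\tau(y)=\alpha_\tau(y)\,\chi\big(\Delta_\tau(f(y))/h_\tau\big),
$$
and $\kappa_\tau=\alpha_\tau$ if $h_\tau=0$. Markov's inequality gives $\frac12\le\int\kappa_\tau\le1$. The triangle inequality gives
\begin{equation}\label{eq_triangle}
d(z,z')\le\Delta_\tau(z)+\Delta_\tau(z'),
\end{equation}
so $f$ is essentially bounded on $\{\kappa_\tau\ne0\}$. We define
$$
f_\rho(x)=\com f_*\Big(\frac{\kappa_\tau\vol}{\int\kappa_\tau}\Big),
$$
and write $\dot f_\rho(x)\in\fg'$ for the derivative in $\rho$.

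\begin{lemma}\label{lem_moll}
\mbox{}
\begin{enumerate}
\item The map $(x,\rho)\mapsto f_\rho(x)$ is smooth. We have
$$
(\ell_z\circ\de_t\circ f\circ\ell_x\circ\de_r)_\rho=\ell_z\circ\de_t\circ f_{r\rho}\circ\ell_x\circ\de_r,
$$
and $\Phi_\rho=\Phi$ for every graded homomorphism $\Phi$.
\item For every $z\in G'$, $d(f_\rho(x),z)\le C\av_{B(x,2\rho)}d(f,z)$.
\item If $H=H(x,\rho)>0$, then
$$
|\de_{1/H}\circ Df_\rho(x)\circ\de_\rho|+|\de_{1/H}(\rho\dot f_\rho(x))|\le C .
$$
If $H=0$, both derivatives vanish.
\item If $f^n\to f$ in $L^1_{\loc}$, then $f^n_\rho(x)\to f_\rho(x)$ in $C^1_{\loc}$ as functions of $(x,\rho)$.
\end{enumerate}
The constants depend only on $G,G',\alpha,\beta,\chi$.
\end{lemma}

\begin{proof}
(1). If $h_\tau=0$, then $f$ is constant on the support of $\alpha_{\tau'}$ for all $\tau'$ near $\tau$, so the mollification is constant near $\tau$.

Suppose $h_\tau>0$. Since $\int\beta_\tau=1$, for any fixed $z_0$ we can write
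\begin{equation}\label{eq_Delta}
\Delta_\tau(z)=d(z,z_0)+\int\big(d(z,f)-d(z,z_0)\big)\beta_\tau ,
\end{equation}
and the term in parentheses is bounded by $d(f,z_0)$. Hence the $\tau$-derivatives of $\Delta_\tau(z)$ of each positive order are bounded uniformly in $z$ and locally uniformly in $\tau$. The function $h_\tau$ is smooth. By \eqref{eq_triangle}, the weights $\kappa_{\tau'}$ with $\tau'$ near $\tau$ vanish outside a fixed set on which $f$ is bounded. So the moments
$$
A_i(\tau)=\int (L_i\circ f)\,\kappa_\tau\Big/\int\kappa_\tau
$$
are smooth, and \eqref{eq_com} gives smoothness of the mollification.

Equivariance is immediate from the definition. For $f=\Phi$ the choice of $\Lambda$ gives $\kappa_{e,1}=\alpha$, so $\Phi_1(e)=e$ by symmetry. Equivariance then gives $\Phi_\rho=\Phi$.

(2). Both $h_\tau$ and $\Delta_\tau(z)$ are at most $C\av_{B(x,2\rho)}d(f,z)$. By \eqref{eq_triangle}, the same bound holds for $d(f,z)$ on $\{\kappa_\tau\neq0\}$, and hence for the center of mass.

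(3). The case $H=0$ was treated in (1). By equivariance we may assume that $\tau=(e,1)$ and $H=1$. Write $h=h_\tau$, so that $0<h\le C$, and let $\partial$ be a first derivative with respect to $\tau$ at this point. The functions $\partial\alpha_\tau$ and $\partial\beta_\tau$ are bounded and vanish outside $B(e,2)$. Using \eqref{eq_Delta} with $z_0$ nearly realizing $H$, we obtain $|\partial\Delta_\tau(z)|\le C$ for all $z$. Similarly $|\partial h_\tau|\le C$. It follows that $|\partial\kappa_\tau|\le C/h$, and that $\kappa_\tau$ and $\partial\kappa_\tau$ vanish outside
$$
E=\{y\in B(e,1):\Delta_\tau(f(y))\le2\Lambda h\}.
$$
By \eqref{eq_triangle}, $f(E)$ has diameter at most $4\Lambda h$. After a left translation of the target we may assume $e\in f(E)$. Since $L_i(e)=0$ and $h\le C$, we then have $|L_i\circ f|\le Ch$ on $E$. This factor $h$ cancels the factor $1/h$ in $\partial\kappa_\tau$. Thus $|A_i|+|\partial A_i|\le C$, and \eqref{eq_com} gives the assertion.

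(4). Let $\tau_n\to\tau$. We must show that the $1$-jet of the mollification of $f^n$ at $\tau_n$ converges to that of $f$ at $\tau$. If $h_\tau=0$, this follows from (2) and (3).

Suppose $h_\tau>0$, and mark the quantities attached to $(f^n,\tau_n)$ by $n$. Then $h^n$ and $\partial h^n$ converge. By \eqref{eq_Delta}, $\Delta^n$ and $\partial\Delta^n$ converge uniformly on $G'$. Hence $\kappa^n$ and $\partial\kappa^n$ converge boundedly in measure. The maps $f^n$ are uniformly bounded where these weights do not vanish. So $A_i^n$ and $\partial A_i^n$ converge to $A_i$ and $\partial A_i$.
\end{proof}

\section{Pansu pullback and mollification}\label{sec_pullback}

\begin{lemma}\label{lem_basic}
Let $f\in W^{1,1}_{\loc}(U,G')$ and $b\le a$.
\begin{enumerate}
\item $|T_\rho(x)|\le C\|\om\|_\infty\,\rho^{a-b}g_\rho(x)^a$.
\item For a.e.\ $x$ and every $R>0$, $\sup_{B(x,R\rho)}|T_\rho-T_P(x)|\to0$ as $\rho\to0$.
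\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{eq_scaling}, Lemma~\ref{lem_moll}(3) and \eqref{eq_poincare}.

(2). Let $x$ satisfy \eqref{eq_diff}, and put $\Phi=D_Pf(x)$ and $F^\rho=(f^{x,\rho})_1$. By Lemma~\ref{lem_moll}, $F^\rho\to\Phi$ in $C^1_{\loc}$, and $f_\rho(x\,\de_\rho y)=f(x)\,\de_\rho F^\rho(y)$. Therefore
$$
T_\rho(x\,\de_\rho y)=\rho^{a-b}\,\om_{f(x)\de_\rho F^\rho(y)}\big(DF^\rho(y)\,v_\eta\big).
$$
Locally uniformly in $y$, this tends to $\om_{f(x)}(\Phi v_\eta)$ if $a=b$, and to $0$ if $a>b$. In both cases the limit is $T_P(x)$.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm_A}]
Put
\begin{equation}\label{eq_t}
t_0=\min\{a,\ p(a-b)/\nu\}.
\end{equation}
Condition \eqref{eq_range} gives $(a-t_0)s\le p$. H\"older's inequality gives $g_\rho\le C\rho^{-\nu/p}$, where $C$ now depends on $\|g\|_p$. Hence $\rho^{a-b}g_\rho^{t_0}\le C$ for $\rho\le1$, and by Lemma~\ref{lem_basic}(1),
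$$
|T_\rho|^s\le Cg_\rho^{(a-t_0)s}\le C(1+g_\rho^p).
$$
The right hand side converges in $L^1_{\loc}$, and $T_\rho\to T_P$ almost everywhere by Lemma~\ref{lem_basic}(2). Vitali's convergence theorem, which is valid for all $s>0$, finishes the proof.

Now consider the mollification of \cite{KMX2}, with $\frac1p\le\frac1m+\frac1\nu$. The bound in Lemma~\ref{lem_basic}(1) holds with $g_\rho$ replaced by $(\av_{B(x,\rho)}g^p)^{1/p}$, by \cite[Lemma 4.1]{KMX2} and the Sobolev--Poincar\'e inequality. The proof of almost everywhere convergence in \cite[Theorem 4.3]{KMX2} does not use $p\ge a$. So the same argument applies.
\end{proof}

\section{Closed forms and Hardy spaces}\label{sec_closed}

Fix any integer $L\ge1$, and let $\mathcal T$ be the set of $\psi\in C_c^\infty(B(e,1))$ with $\|\psi\|_{C^L}\le1$. The grand maximal function of a distribution $S$ is
$$
\cM_RS(x)=\sup\{|\langle S,\psi_{x,r}\rangle|:\psi\in\mathcal T,\ 0<r\le R\}.
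$$
Membership, boundedness and convergence in $\cH^s_{\loc}(U)$ are defined by the quantities $\|\cM_RS\|_{L^s(E)}$, where $E\subset U$ is compact and $R$ is small depending on $E$. For large $L$ this is the local form of the Hardy space of \cite{FS}.

In this section we assume the hypotheses of Theorem~\ref{thm_B}, and put $\gamma=a-b+j>0$. Thus $\nu+\gamma=a\nu/q$. There is a nonzero form $\theta\we\eta$ of degree $N-k+1$ and weight $b-j-\nu$, so $b-j\ge k-1\ge1$. Since $a,\nu\ge2$, we get $\nu+\gamma\le\nu+a-1<a\nu$, which means $q>1$.

\begin{lemma}\label{lem_homotopy}
If $\psi\in\mathcal T$, $\overline{B(x,3r)}\subset U$ and $0<\rho<\rho'\le r$, then
$$
|\langle T_{\rho'}-T_\rho,\psi_{x,r}\rangle|\le C\|\om\|_\infty\, r^{-\nu-j}\int_\rho^{\rho'}\!\!\int_{B(x,r)}t^\gamma g_t(y)^a\,dy\,\frac{dt}t .
$$
\end{lemma}

\begin{proof}
Averaging the left translates of $\om$ against an approximate identity gives smooth closed forms of the same weight, bounded by $\|\om\|_\infty$, which converge to $\om$ locally uniformly. So we may assume that $\om$ is smooth.

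The pullback of $\om$ by $(y,t)\mapsto f_t(y)$ is closed. Hence
$$
\partial_tf_t^*\om=d\Theta_t,\qquad \Theta_t=\om(\dot f_t,Df_t\,\cdot,\dots,Df_t\,\cdot).
$$
Since $d\eta=0$, for $\varphi=\psi_{x,r}$ we obtain
$$
\frac d{dt}\langle T_t,\varphi\rangle=\pm\sum_l\int (X_l\varphi)\,\Theta_t\we\theta_l\we\eta .
$$
Only terms with $d_l\ge j$ are nonzero. The form $\theta_l\we\eta$ has weight $b-d_l-\nu$. As in \eqref{eq_scaling}, Lemma~\ref{lem_moll}(3) and \eqref{eq_poincare} give
$$
|\Theta_t\we\theta_l\we\eta|\le C\|\om\|_\infty\,t^{-1}\,t^{a-b+d_l}g_t^a .
$$
Finally, $|X_l\varphi|\le Cr^{-\nu-d_l}$, and $(t/r)^{d_l}\le(t/r)^j$.
\end{proof}

The next estimate is proved by Hedberg's method \cite{He}. We write $M$ for the Hardy--Littlewood maximal operator.

\begin{lemma}\label{lem_hedberg}
Let $0\le u\in L^q(G)$ and $u_t(y)=\av_{B(y,2t)}u$. Then
$$
\int_0^\infty\!\!\int_Gt^\gamma u_t^a\,dy\,\frac{dt}t\le C\|u\|_q^a .
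$$
\end{lemma}

\begin{proof}
Normalize $\|u\|_q=1$. Then $u_t\le\min\{Mu,\,Ct^{-\nu/q}\}$. Splitting the $t$-integral at $t=(Mu(y))^{-q/\nu}$ and using $\nu+\gamma=a\nu/q$, we bound it by $C(Mu(y))^q$. The maximal theorem applies because $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}(1), (2)]
Let $p\ge q$. By the two lemmas, $\langle T_\rho,\psi_{x,r}\rangle$ is Cauchy as $\rho\to0$. A partition of unity shows that $T_\rho$ converges to a distribution $T$.

We claim that for a.e.\ $x$,
\begin{equation}\label{eq_pointwise}
\lim_{\de\to0}\ \sup_{r,\rho\le\de}\ \sup_{\psi\in\mathcal T}\Big|\langle T_\rho,\psi_{x,r}\rangle-T_P(x)\int\psi\Big|=0 .
\end{equation}
Let $x$ be an $L^q$ Lebesgue point of $g$ at which Lemma~\ref{lem_basic}(2) holds, and fix $\eps\in(0,1)$. That lemma handles the pairs with $\rho\ge\eps r$. If $\rho<\eps r$, we use $g\le g(x)+|g-g(x)|$ in Lemma~\ref{lem_homotopy}, and apply Lemma~\ref{lem_hedberg} to $u=|g-g(x)|\,1_{B(x,3r)}$. This gives
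$$
|\langle T_{\eps r}-T_\rho,\psi_{x,r}\rangle|\le Cr^{a-b}\Big(\eps^\gamma g(x)^a+\big(\av_{B(x,3r)}|g-g(x)|^q\big)^{a/q}\Big).
$$
Letting $\de\to0$ and then $\eps\to0$ proves the claim.

In particular, $\langle T,\psi_{x,r}\rangle\to T_P(x)\int\psi$ for a.e.\ $x$ as $r\to0$. If $T$ is a measure, the differentiation theorem for measures identifies its absolutely continuous part with $T_P$. This proves (1).

For (2), fix a compact set $E\subset U$ and a small $R\le1$. For a.e.\ $x\in E$ we have $\cM_R(T_\rho-T)(x)\to0$. Indeed, radii $r\le\de$ are controlled by \eqref{eq_pointwise}, and radii $\de\le r\le R$ by Lemmas~\ref{lem_homotopy} and~\ref{lem_hedberg}.

It remains to find a majorant. Let $r,\rho\le R$ and $r'=\max\{r,\rho\}$. Apply Lemma~\ref{lem_basic}(1) to $T_{r'}$ and, if $\rho<r$, apply the two lemmas above to $T_r-T_\rho$. We obtain
$$
|\langle T_\rho,\psi_{x,r}\rangle|\le C(r')^{a-b}\big(\av_{B(x,3r')}g^q\big)^{a/q}\le C\big(M(g^q)(x)\big)^{(a-t_0)/q},
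$$
with $t_0$ as in \eqref{eq_t}. The second inequality uses $(\av_{B(x,3r')}g^q)^{1/q}\le C(r')^{-\nu/p}$. Hence $(\cM_RT_\rho)^s$ and $(\cM_RT)^s$ are bounded by $C(1+M(g^q)^{p/q})$, which is integrable on $E$ when $p>q$. Dominated convergence gives (2).
\end{proof}

\section{Forms of top degree}\label{sec_top}

In this section $G'=G$, $f\in W^{1,p}_{\loc}(U,G)$ with $p\ge\nu-1$, and $\sigma=\frac\nu{\nu-1}$. For $X\in V_1$ we have
$$
f_P^*(i_X\vol)=i_{(\adj_hf)X}\vol,\qquad D_Pf\,(\adj_hf)X=J_fX .
$$

\subsection{Reduction to smooth forms}
Let $\zeta$ be a bounded continuous $(N-1)$-form of weight $1-\nu$. Theorem~\ref{thm_A}, applied with each $\eta=\theta_l$, gives
\begin{equation}\label{eq_codeg}
f_\rho^*\zeta\to f_P^*\zeta\quad\text{in }L^1_{\loc}.
\end{equation}
If $\zeta$ is $C^1$, it follows that $f_\rho^*d\zeta\to df_P^*\zeta$ in distributions. So \eqref{eq_commute} is a consequence of the convergence asserted in Theorem~\ref{thm_C}.

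Let $\om=w\vol$ with $w\in C_c^\infty(G)$. For a unit vector $X\in V_1$, put
\begin{equation}\label{eq_primitive}
v(y)=\int_{-\infty}^0w(y\exp tX)\,dt,\qquad\zeta=v\,i_X\vol .
\end{equation}
Then $d\zeta=\om$ and $\|v\|_\infty\le\operatorname{diam}(\operatorname{spt}w)\|w\|_\infty$. Hence $f_\rho^*\om$ converges to a distribution, which we denote by $T$.

Moreover, Lemma~\ref{lem_basic}(1) applied to $\zeta$ gives $|\int\varphi f_\rho^*\om|\le C\|w\|_\infty$ for each test function $\varphi$, uniformly for small $\rho$ and for $w$ supported in a fixed compact set. Also $J_f\in L^1_{\loc}$ in all three cases. For (a) this follows from $|J_f|\le C|\adj_hf|^\sigma$, which is the inequality $|\det A|\le C|A|_{V_1}|^\nu$ for $A=(D_Pf)^{-1}$. By uniform approximation, it therefore suffices to prove that
\begin{equation}\label{eq_goal}
T=(w\circ f)\,J_f\qquad\text{for }w\in C_c^\infty(G).
\end{equation}

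\subsection{Integrable adjugate}
\begin{proof}[Proof of Theorem~\ref{thm_C}(a)]
Let $\varrho$ be a homogeneous norm which is smooth away from $e$, with $\{\varrho\le1\}\subset B(e,1)$. Fix $\psi=\chi_0\circ\varrho$ with $\int\psi=1$, where $\chi_0$ is smooth, constant on $[0,\frac12]$, and zero on $[1,\infty)$.

\emph{Step 1. We show that}
\begin{equation}\label{eq_iso}
|\langle T,\psi_{x,r}\rangle|\le C\|w\|_\infty\av_{B(x,r)}|\adj_hf|^\sigma .
\end{equation}
By translation and scaling we may take $x=e$ and $r=1$. Let $\Sigma=\{\varrho=1\}$, with the surface measure $dS$ of polar coordinates. For $t\in[\frac12,1]$ put $\Omega_t=\{\varrho<t\}$ and
$$
\Pi_\rho(t)=\sum_{i\le K}\int_\Sigma|f_\rho^*(i_{X_i}\vol)|(\de_tu)\,dS(u).
$$
The degree $n(z)=\deg(f_\rho,\Omega_t,z)$ is an integrable integer valued function with bounded support. For a horizontal test vector field $W$, the degree formula and Stokes' theorem give
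$$
\Big|\int n\operatorname{div}W\Big|=\Big|\int_{\partial\Omega_t}f_\rho^*(i_W\vol)\Big|\le C\|W\|_\infty\Pi_\rho(t).
$$
The Sobolev inequality on $G$ bounds the $L^\sigma$ norm of such a function by its horizontal variation \cite{GN}. Thus $\|n\|_\sigma\le C\Pi_\rho(t)$. Since $n$ is integer valued, $|n|\le|n|^\sigma$, and so
$$
\Big|\int_{\Omega_t}f_\rho^*\om\Big|=\Big|\int nw\Big|\le C\min\big\{\|w\|_\infty\Pi_\rho(t)^\sigma,\ \|w\|_\nu\,\Pi_\rho(t)\big\}.
$$
The right hand side is a Lipschitz function of $\Pi_\rho(t)$. By \eqref{eq_codeg}, $\Pi_\rho$ converges in $L^1(\frac12,1)$ to a function $\Pi$ with $\Pi(t)\le C\int_\Sigma|\adj_hf|(\de_tu)\,dS(u)$. We may therefore pass to the limit in
$$
\int\psi f_\rho^*\om=-\int_{1/2}^1\chi_0'(t)\int_{\Omega_t}f_\rho^*\om\,dt .
$$
This gives $|\langle T,\psi\rangle|\le C\|w\|_\infty\int_{1/2}^1\Pi^\sigma dt$. H\"older's inequality on $\Sigma$ yields \eqref{eq_iso}.

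\emph{Step 2. We show that $\langle T,\psi_{x,r}\rangle\to w(f(x))J_f(x)$ for a.e.\ $x$.}
Let $W=\sum_{i\le K}W_iX_i$ be the horizontal gradient of the convolution of $w$ with the fundamental solution of the sub-Laplacian (see \cite{Fo}; for $G=\R^2$ use the logarithmic kernel). The $W_i$ are smooth, bounded and Lipschitz, and $\sum X_iW_i=w$.

Put $B_i=(\adj_hf)X_i$. Applying \eqref{eq_codeg} to $i_W\vol$ and to the closed forms $i_{X_i}\vol$, we find that $T=\operatorname{div}\sum_i(W_i\circ f)B_i$ and $\operatorname{div}B_i=0$. Hence
$$
\langle T,\psi_{x,r}\rangle=-\sum_i\int\frac{W_i(f(x\,\de_ry))-W_i(f(x))}r\,\big\langle B_i(x\,\de_ry),\nabla_h\psi(y)\big\rangle\,dy .
$$
For a.e.\ $x$, the convergence \eqref{eq_diff} holds in $L^\nu_{\loc}$, because $\nu(\nu-1)\ge\nu$. The difference quotients then converge in $L^\nu_{\loc}$ to the linear function $d_hW_i(f(x))\circ D_Pf(x)$ of the first layer coordinates of $y$. Also $B_i(x\,\de_ry)\to B_i(x)$ in $L^\sigma_{\loc}$ for a.e.\ $x$. The exponents $\nu$ and $\sigma$ are conjugate. After an integration by parts, the limit is
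$$
\sum_id_hW_i(f(x))\big(D_Pf(x)B_i(x)\big)=J_f(x)\,w(f(x)).
$$

The functions $x\mapsto\langle T,\psi_{x,r}\rangle$ converge to $T$ in distributions. They are locally equi-integrable by Step 1, so Step 2 gives \eqref{eq_goal}.
\end{proof}

\subsection{Nonabelian groups}
The reason that the Jacobian can control the adjugate is the following. If a graded endomorphism nearly kills a noncentral horizontal vector, then it nearly kills a bracket of that vector as well.

\begin{lemma}\label{lem_adj}
Suppose that $V_1$ contains no nonzero central vector. Then every graded endomorphism $A$ of the Lie algebra $\fg$ satisfies
$$
\big|\adj A|_{V_1}\big|^2\le C\,|\det A|\,\big|A|_{V_1}\big|^{\nu-2}.
$$
\end{lemma}

\begin{proof}
Write $A_i=A|_{V_i}$. Both sides are multiplied by $r^{2\nu-2}$ when $A$ is replaced by $\de_rA$. So we may assume $|A_1|\le1$ and prove that the left side is at most $C|\det A|$. All the $A_i$ are then bounded.

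Let $X\in V_1$ be a unit vector and put $Z=(\adj A_1)X$, so that $|Z|\le C$. For $Y\in V_1$ we have $A_2[Z,Y]=\det A_1\,[X,A_1Y]$. Applying $\adj A_2$, we get
$$
|\det A_2|\,|[Z,Y]|\le C|\det A_1|\,|Y| .
$$
By hypothesis, $\max\{|[Z,Y]|:Y\in V_1,\ |Y|=1\}$ is a norm in $Z\in V_1$. Hence $|\det A_2||Z|\le C|\det A_1|$. Since $(\adj A)X=(\prod_{i\ge2}\det A_i)\,Z$, it follows that $|(\adj A)X|\le C|\det A_1|$ and $|(\adj A)X|\le C\prod_{i\ge2}|\det A_i|$. Multiplying these two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}(b), (c)]
\emph{Case 1. $V_1$ contains no nonzero central vector.}
The condition in (b) is equivalent to $\frac1{2s}+\frac{\nu-2}{2p}\le\frac1\sigma$. So Lemma~\ref{lem_adj} and H\"older's inequality give (a).

In case (c), Lemma~\ref{lem_adj} shows that $\adj_hf=0$ where $J_f=0$. Elsewhere $D_Pf$ is a similarity on $V_1$, so $|\adj_hf|=|J_f|/g\le C|J_f|^{1/\sigma}$. Again (a) holds.

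\emph{Case 2. The central vectors in $V_1$ form a space of dimension $n\ge1$.}
We show that $J_f\in L^1_{\loc}$ suffices. Write $G=G_0\times\R^n$, with coordinates $(x,t)$, and $f=(f^0,u)$. Normalize the volume form of $G_0$ by $\vol=dt_1\we\dots\we dt_n\we\vol_0$. We may assume that $U=U_0\times U_1$, where $U_1$ is a ball.

Let $A$ be a graded endomorphism of $\fg$, and let $A^0:\fg\to\fg_0$ be its first component. Suppose that $A^0$ is onto. Counting dimensions in each layer shows that its kernel is an $n$-dimensional ideal contained in $V_1$. Such an ideal is central, so it equals $\R^n$. If $A^0$ is not onto, then $A^*\vol_0=0$. In both cases $A^*\vol_0$ is a multiple of $\vol_0$. Thus
$$
f_P^*\vol_0=J_0\vol_0,\qquad J_f=J_0\det D_tu
$$
for some function $J_0$, and $D_Pf^0$ vanishes on $\R^n$ wherever $J_0\ne0$.

The form $\vol_0$ is closed and has weight $n-\nu$, and $p\ge\nu-n$. Let $\xi_i$ be the wedge product of the $dt_l$ with $l\ne i$. For a test function $\varphi$, all components of $d\varphi\we\xi_i$ have weight at most $-n$. Theorem~\ref{thm_A} lets us pass to the limit in $\int f_\rho^*\vol_0\we\,d\varphi\we\xi_i=0$. This gives $\partial_{t_i}J_0=0$, so $J_0=J_0(x)$.

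For a.e.\ $x$, the map $f(x,\cdot)$ is in $W^{1,p}_{\loc}$, and its Pansu differential is the restriction of $D_Pf$ to $\R^n$ \cite[Section 6]{KMX2}. If $J_0(x)\ne0$, it follows that $f^0(x,\cdot)$ is constant.

Take $X=\partial_{t_1}$ in \eqref{eq_primitive}. Then
$$
f_P^*\zeta=J_0\,(v\circ f)\,d_tu_2\we\dots\we d_tu_n\we\vol_0 .
$$
Since $p\ge\nu-1\ge n$, we can approximate $u(x,\cdot)$ by smooth maps in $W^{1,n}_{\loc}$. For a.e.\ $x$ with $J_0(x)\neq0$, this gives
$$
-\int_{U_1}(v\circ f)\,d_t\varphi\we d_tu_2\we\dots\we d_tu_n=\int_{U_1}\varphi\,(w\circ f)\det D_tu\,dt .
$$
Multiply by $J_0(x)$ and integrate over $U_0$. Fubini's theorem applies because $f_P^*\zeta$ and $J_f$ are locally integrable. We obtain $T=df_P^*\zeta=(w\circ f)J_f$, which is \eqref{eq_goal}.
\end{proof}

\section{Optimality of the exponents}\label{sec_examples}

\subsection{Flexibility of mollified maps}
The differential of a Lipschitz map between Carnot groups is strongly constrained. The next lemma shows that these constraints disappear after mollification. This is why the thresholds do not depend on the structure of the groups. We call $\Psi:G\to G'$ a \emph{bump} if it is smooth and equals $e$ outside $B(e,1)$. No contact condition is imposed.

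\begin{lemma}\label{lem_flex}
Let $\Psi$ be a bump and $\eps>0$. There are $\rho_0\in(0,\frac18)$ and a Lipschitz map $F:G\to G'$, with $F=e$ outside $B(e,3)$ and $\operatorname{rank}D_PF\le1$ a.e., such that $|F_{\rho_0}^*\om-\Psi^*\om|<\eps$ on $B(e,\frac32)$. If $a\ge2$, this inequality holds on all of $G$. The same is true for the mollification of \cite{KMX2}.
\end{lemma}

\begin{proof}
Fix a unit vector $X\in V_1'$. Let $P_l=\theta_l\circ\log$ be the exponential coordinates on $G$. Define
$$
E^n(y)=\Psi(y)\exp\big(\operatorname{sgn}(\sin nP_1(y))\,X\big)\quad\text{on }B(e,2),
$$
and $E^n=e$ elsewhere.

Let $x\in\overline{B(e,\frac32)}$ and let $\rho$ be small. On $B(x,2\rho)$, the map $E^n$ a.e.\ takes values within distance $\frac14$ of the points $\Psi(x)\exp(\pm X)$, and these two points are at distance $2$. As $n\to\infty$, each sign occurs with density $\frac12$. Hence for large $n$ we have $\Delta_{x,\rho}\circ E^n\le3$ a.e.\ on this ball and $h_{x,\rho}\ge\frac12$, uniformly in $x$. Since $\Lambda\ge6$, nothing is trimmed, and both mollifications are given by
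$$
E^n_\rho(x)=\exp Q\Big(\Big(\int(L_i\circ E^n)\,\alpha_{x,\rho}\Big)_{i\le I}\Big).
$$
As $n\to\infty$, the functions $L_i\circ E^n$ converge weak$^*$ on $B(e,2)$ to the smooth functions
$$
\bar L_i=\tfrac12\big(L_i(\Psi\exp X)+L_i(\Psi\exp(-X))\big).
$$
The symmetric measure on the two points $\Psi(x)\exp(\pm X)$ has center of mass $\Psi(x)$, so $\exp Q((\bar L_i)_i)=\Psi$. Choosing first $\rho_0$ small and then $n$ large, we make $E^n_{\rho_0}$ as close to $\Psi$ as we like in $C^1(\overline{B(e,\frac32)})$.

Outside $B(e,\frac32)$, the map $E^n_{\rho_0}$ takes values in the subgroup $\exp(\R X)$. If $a\ge2$, then $\om$ restricts to zero on this horizontal line. So $(E^n_{\rho_0})^*\om=0=\Psi^*\om$ there.

Finally, $E^n$ is an $L^1$ limit of uniformly bounded Lipschitz maps $F$ of the required kind. To see this, approximate $E^n$ by a map which takes values $z_i$ on finitely many disjoint compact subsets of $B(e,2)$, and equals $e$ elsewhere. Choose smooth cutoffs $u_i:G\to[0,1]$ for these sets, with small disjoint supports, and geodesics $c_i:[0,1]\to G'$ from $e$ to $z_i$. Put $F=c_i\circ u_i$ on the support of $u_i$, and $F=e$ elsewhere. Under this approximation the mollifications converge in $C^1$, by Lemma~\ref{lem_moll}(4), or by \eqref{eq_com} for the mollification of \cite{KMX2}.
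\end{proof}

We will use the following fact from linear algebra. If $\mu$ is a nonzero $l$-covector on $\fg'$ and $\xi$ is a nonzero $(N-l)$-covector on $\fg$, then $A^*\mu\we\xi\ne0$ for some linear map $A:\fg\to\fg'$. Indeed, choose a nonzero coefficient of each, map the coordinate plane complementary to the one chosen for $\xi$ onto the one chosen for $\mu$, and send the other basis vectors to zero.

\begin{lemma}\label{lem_null}
Let $\om\not\equiv0$ be smooth, and let $\xi$ be a smooth $(N-k)$-form on $G$. Suppose that $d\xi(e)\ne0$, or that $\xi(e)\ne0$ and $d\om\not\equiv0$. Then $\int\Psi^*\om\we\xi\ne0$ for some bump $\Psi$.
\end{lemma}

\begin{proof}
Suppose not. Differentiate the integral along $\Psi\exp(t\phi Y)$, where $\phi\in C_c^\infty(B(e,1))$ and $Y\in\fg'$. By Cartan's formula,
$$
\Psi^*(i_Yd\om)\we\xi+(-1)^k\,\Psi^*(i_Y\om)\we d\xi=0\quad\text{on }B(e,1).
$$
The value $\Psi(e)$ and the differential $D\Psi(e)$ are arbitrary. The two terms are homogeneous in $D\Psi(e)$, of degrees $k$ and $k-1$, so each vanishes at $e$ separately. This contradicts the fact above.
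\end{proof}

\subsection{Concentration}
Let $F$ and $\rho_0$ be given by Lemma~\ref{lem_flex}, and put $S=F_{\rho_0}^*\om\we\eta$. This function is supported in $B(e,4)$.

Fix disjoint balls $B_n=B(x_n,R_n)$ in a compact subset of $U$. In $\frac12B_n$ choose $M_n$ disjoint balls $B(x,5r_n)$, and on each of them set
$$
f=\de_{\lambda_n}\circ F\circ\de_{1/r_n}\circ\ell_x^{-1}.
$$
Put $f=e$ elsewhere. The radii $r_n$ will be chosen last, and as small as needed. Each function $d(f,z)-d(e,z)$ is a sum of compactly supported Lipschitz functions with disjoint supports. Hence $f\in W^{1,p}_{\loc}(U,G')$ provided
\begin{equation}\label{eq_sum}
\sum_nM_n\lambda_n^p\,r_n^{\nu-p}<\infty .
\end{equation}
Put $\rho_n=\rho_0r_n$. If $\om$ is left-invariant, or if $\lambda_n=1$, then equivariance gives
\begin{equation}\label{eq_bump}
T_{\rho_n}(x\,\de_{r_n}y)=\lambda_n^a\,r_n^{-b}\,S(y),\qquad y\in B(e,4),
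\end{equation}
for each chosen center $x$. On the rest of $\frac34B_n$ we have $T_{\rho_n}=0$. All of this holds for both mollifications.

\begin{proof}[Proof of the converse in Theorem~\ref{thm_A}]
There is a bump with $\Psi^*\om\we\eta\ne0$ at $e$, so we can arrange that $S\not\equiv0$.

Suppose $b>a$. Take $\lambda_n=r_n$ and $M_n$ comparable to $(R_n/r_n)^\nu$. Then \eqref{eq_sum} holds, and $\|T_{\rho_n}\|_{L^s(B_n)}\ge cR_n^{\nu/s}r_n^{a-b}$. This tends to infinity if the $r_n$ are small enough.

If the second condition in \eqref{eq_range} fails, take
\begin{equation}\label{eq_single}
M_n=1,\qquad x=x_n,\qquad\lambda_n=2^{-n}r_n^{1-\nu/p}.
\end{equation}
Then \eqref{eq_sum} holds, and
$$
\|T_{\rho_n}\|_{L^s(B_n)}\ge c\,2^{-na}\,r_n^{\nu\left(\frac1s-\frac ap+\frac{a-b}\nu\right)} .
$$
The exponent of $r_n$ is negative, so again the norms can be made to tend to infinity.
\end{proof}

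\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm_B}]
If both forms are closed, choose $l$ with $d_l=j$ and $\theta_l\we\eta\ne0$. Put $P=P_l$ and $i=j$. Then $d(P\eta)(e)=\theta_l\we\eta\ne0$. If one of the forms is not closed, put $P=1$ and $i=0$. We may assume $a\ge2$, since $a=1$ forces $p_0=1$. In both cases $P$ is homogeneous of degree $i$. By Lemmas~\ref{lem_null} and~\ref{lem_flex} we can arrange that $\int SP\ne0$.

Use the parameters \eqref{eq_single}. Before choosing $r_n$, fix $\varphi_n\in C_c^\infty(\frac34B_n)$ with $\varphi_n(y)=P(x_n^{-1}y)$ on $\frac12B_n$. By \eqref{eq_bump},
\begin{equation}\label{eq_moment}
\langle T_{\rho_n},\varphi_n\rangle=2^{-na}\,r_n^{\,\nu+a-b+i-a\nu/p}\int SP .
\end{equation}
The exponent of $r_n$ is negative when $p<q$ in the first case, and when $p<p_0$ in the second. We may then choose $r_n$ so that $|\langle T_{\rho_n},\varphi_n\rangle|\ge n\|\varphi_n\|_{C^n}$. By the Banach--Steinhaus theorem, $T_{\rho_n}$ does not converge in distributions.

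Finally, let the forms be closed and $p=q$, so that the exponent in \eqref{eq_moment} is zero. Suppose that $t=d(y,x_n)$ lies between $10r_n$ and $R_n/10$. For a small constant $c$, there is a $\psi\in\mathcal T$ such that $\psi_{y,2t}=c\,t^{-\nu-j}P(x_n^{-1}\,\cdot\,)$ on $B(x_n,t/2)$. So for each fixed $R$ and all large $n$,
$$
\cM_RT_{\rho_n}(y)\ge c'\,2^{-na}\,t^{-\nu-j}.
$$
For $s=\nu/(\nu+j)$, the integral of $(\cM_RT_{\rho_n})^s$ over $B_n$ is therefore at least $c''2^{-nas}\log(R_n/100r_n)$. This tends to infinity if the $r_n$ are small enough.
\end{proof}

\begin{remark}
The bound $p\ge\nu-1$ is needed for the convergence in Theorem~\ref{thm_C}, in every group. Let $1\le p<\nu-1$, let $\om\not\equiv0$ be a smooth compactly supported $N$-form on $G$, and take $\eta=1$. As above, we can arrange that $\int SP_1\ne0$. Also $\int S=0$, because $\om$ is exact and $F_{\rho_0}$ is constant near infinity.

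Take $\lambda_n=1$ and $M_n=\lfloor2^{-n}r_n^{p-\nu}\rfloor$. Then \eqref{eq_sum} holds, and the balls fit into $\frac12B_n$ when $r_n$ is small. Fix $\varphi_n\in C_c^\infty(\frac34B_n)$ equal to $P_1$ on $\frac12B_n$. Since $P_1(x\,\de_ry)=P_1(x)+rP_1(y)$, we get
$$
\langle T_{\rho_n},\varphi_n\rangle=M_nr_n\int SP_1 .
$$
This can be made arbitrarily large, so $f_\rho^*\om$ diverges in distributions as before. Here $N\ge3$ and $\operatorname{rank}D_Pf\le1$, so $J_f$ and $\adj_hf$ vanish.
\end{remark}

\subsection{Cavitation in Heisenberg groups}
We construct a map of the Heisenberg group which lies in $W^{1,p}$ for all $p<\nu$, has $J_f\in L^1$ and $\adj_hf\in L^s$ for all $s<\frac\nu{\nu-1}$, and violates the conclusion of Theorem~\ref{thm_C}. It is a variant of the radial stretch of Balogh, F\"assler and Platis \cite{BFP}.

Realize the group as $\mathbb C^n\times\R$ with contact form $\theta=dt+\operatorname{Im}(\bar z\cdot dz)$. Write
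$$
w=|z|^2+it=\exp(\xi+i\phi),\qquad|\phi|\le\pi/2,
$$
so that $|w|^{1/2}$ is a homogeneous norm. On the punctured ball $\{\xi<-1\}$ put $\eps=\xi^{-2}$ and $\tilde w=\eps|z|^2+it$. Define $f(z,t)=(z',t')$ by
$$
z'=z\,\Big(\frac{\eps\exp(-1/\xi)}{|\tilde w|}\Big)^{1/2}\,\frac w{|w|}\,\frac{|\tilde w|}{\tilde w},\qquad t'=\exp(-1/\xi)\,\frac t{|\tilde w|}.
$$
This map is smooth. Where $z\ne0$, it is described by
$$
\xi'=-1/\xi,\qquad\tan\phi'=\eps^{-1}\tan\phi,\qquad z'/|z'|=\exp(i(\phi-\phi'))\,z/|z| .
$$
So it is a bijection onto the shell $\{0<\xi<1\}$. Since $d\xi'=\eps\,d\xi$, it preserves the form
$$
\theta/|z|^2=\tan\phi\,d\xi+d\phi+\operatorname{Im}(\bar z\cdot dz)/|z|^2 ,
$$
and hence it is contact.

We have $\eps|w|\le|\tilde w|\le|w|$. Differentiating the formula for $z'$ therefore gives $g\le C|\xi|^C|w|^{-1/2}$. As $f$ is bounded, the puncture is removable, and $f\in W^{1,p}$ for all $p<\nu$. The claim about the adjugate follows from $|\adj_hf|\le Cg^{\nu-1}$. For a smooth contact map $J_f$ is the ordinary Jacobian, so $\int|J_f|$ is the volume of the shell, which is finite.

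Now let $\om$ be a smooth $N$-form with integral $1$ and compact support in the cavity $\{|w|<1\}$. Then $f_P^*\om=0$. On the other hand, $f_\rho\to f$ locally uniformly away from the origin, by Lemma~\ref{lem_moll}(2). Moreover, $f$ maps each sphere $\{|w|=c\}$ homeomorphically onto a sphere which encloses the cavity. By the degree formula, $f_\rho^*\om$ converges to plus or minus the Dirac mass at the origin.

\end{document}
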